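# A short proof of the Fall–Weth nonexistence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fall and Weth proved that $(-\Delta)^s u=f(x,u)$ has no positive solution in a bounded star-shaped open set when $f$ is critical or supercritical. We give a self-contained proof of the full theorem from one change of variables and one test function. It uses no extension problem, regularity theory, Green function or Hopf lemma, and it invokes no maximum principle.

## 1. The theorem and what is new

Let $0<s<1$ and $N>2s$, and put
$$
\mathcal E(u,\eta)=\iint_{\mathbb R^N\times\mathbb R^N}\frac{(u(x)-u(y))(\eta(x)-\eta(y))}{|x-y|^{N+2s}}\,dx\,dy .
$$
Let $\mathcal D^{s,2}(\Omega)$ be the completion of $C_c^\infty(\Omega)$ for this scalar product, regarded as usual as a space of functions. As in [FW], a *solution* of
$$
(-\Delta)^su=f(x,u)\ \text{ in }\Omega,\qquad u=0\ \text{ in }\mathbb R^N\setminus\Omega \tag{1}
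$$
is a function $u\in\mathcal D^{s,2}(\Omega)$, vanishing outside $\Omega$, such that $f(\cdot,u)\in L^1_{\rm loc}(\Omega)$ and
$$
\mathcal E(u,\eta)=\int_\Omega f(x,u)\,\eta\,dx\qquad\text{for all }\eta\in C_c^\infty(\Omega). \tag{2}
$$

**Theorem** (Fall–Weth [FW, Theorem 1.1]). *Let $\Omega\subset\mathbb R^N$ be a nonempty bounded open set such that $\tau x\in\Omega$ whenever $x\in\Omega$ and $0<\tau\le1$. Let $f:(\overline\Omega\setminus\{0\})\times[0,\infty)\to\mathbb R$ satisfy:*

- **(F1)** *$f(x,\cdot)$ is Lipschitz on bounded intervals, uniformly for $x$ in compact subsets of $\overline\Omega\setminus\{0\}$.*
- **(F2)** *For all $x\in\Omega\setminus\{0\}$ and $r\ge0$, the function $\mu\mapsto\mu^{-\frac{N+2s}{N-2s}}f\big(\mu^{-\frac2{N-2s}}x,\mu r\big)$ is nondecreasing on $[1,\infty)$.*

*Then (1) has no solution $u\in\mathcal D^{s,2}(\Omega)\cap C(\mathbb R^N\setminus\{0\})$ that is positive in $\Omega\setminus\{0\}$.*

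No regularity of $\partial\Omega$ is assumed. The origin may lie on $\partial\Omega$, both $u$ and $f$ may be singular there, and the critical case is included.

### Known proofs

*The original proof.* Fall and Weth apply the moving spheres of Reichel and Zou [RZ] to the Caffarelli–Silvestre extension. They need weighted trace and density theorems, and Kelvin invariance both in $\mathbb R^N$ and in the half-space. They also need a small-volume maximum principle, and a strong maximum principle based on the Hopf lemma of Cabré and Sire.

*Pohozaev arguments.* The identity of Ros-Oton and Serra [RS1] gives nonexistence for bounded solutions in $C^{1,1}$ domains, using fine boundary regularity. Their short scaling argument [RS2] needs a bounded $W^{1,r}$ solution and, for $(-\Delta)^s$, strict supercriticality. These methods also treat sign-changing solutions, but neither gives the theorem above.

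*Reflection without extension.* Jarohs and Weth [JW] and Chen, Li and Li [CLL] developed direct moving planes. Chen, Li and Zhang [CLZ] developed direct moving spheres for $C^{1,1}_{\rm loc}$ solutions, and Dai and Qin [DQ1, DQ2] used spheres for supercritical problems in bounded domains. To my knowledge, the simplest route to the full theorem so far is to combine Kelvin invariance with spherical versions of the two maximum principles of [JW]. One then starts the spheres and continues them past a critical radius.

*The closest technique.* Xu and Yang [XY] recently proved radial symmetry in a ball for weak solutions of fractional $p$-Laplace equations. They start the planes with a small-region principle. They continue them using strict separation on one interior ball in place of a strong comparison principle. A related pointwise estimate is due to Chen and Li [CL].

### What is new

The contribution is a shorter proof. It is still a reflection argument, but the auxiliary results above are replaced by two computations.

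1. **One identity** (Lemma 1) moves the problem to a cylinder. There Kelvin invariance is just the evenness of a kernel. The same identity gives the integrability that ends the proof.
2. **One inequality**, (7), shows that the largest violation of the reflection inequality is either zero or at least a fixed constant. The point is that the part of $u$ near the origin is reflected to the exterior of $\Omega$, where $u=0$. This gives a positive term for all spheres in a given range at once, with no prior comparison between $u$ and its reflection. So there is no starting step and no critical radius to analyse.

Lemma 1 is the ground state representation of Frank, Lieb and Seiringer [FLS] in Emden–Fowler coordinates; compare [DPGW]. Folding an integral across the mirror is standard [JW, CLL]. Shifted truncations, and the use of a distant positive term in a weak formulation, appear in [XY]. No result of these papers is assumed below.

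## 2. Passing to the cylinder

Put $a=\frac{N-2s}2$ and $b=\frac{N+2s}2$, so that $0<a<b$ and $a+b=N$. Let $X=\mathbb R\times S^{N-1}$, with points $z=(t,\theta)$ and measure $dz=dt\,d\theta$. If $N=1$, then $d\theta$ is counting measure. The *transform* of a function $u$ on $\mathbb R^N$ is
$$
v(t,\theta)=e^{-at}u(e^{-t}\theta).
$$
A prime on a function denotes its value at $z'=(t',\theta')$. Define
$$
k(z,z')=\Big(4\sinh^2\tfrac{t-t'}2+|\theta-\theta'|^2\Big)^{-b},\qquad
Q(v,\psi)=\iint_{X\times X}(v-v')(\psi-\psi')\,k\,dz\,dz'.
$$
The kernel is continuous off the diagonal and has two further properties.

- **(K1)** It depends only on $|t-t'|$ and $|\theta-\theta'|$, and it is strictly decreasing in $|t-t'|$.
- **(K2)** For $d>0$, the integral $\kappa(d)=\int_{\{t'>t+d\}}k(z,z')\,dz'$ is finite and independent of $z$. It increases to $\infty$ as $d\downarrow0$.

For (K2), note that $k\le C_\varepsilon e^{-b|t-t'|}$ when $|t-t'|>\varepsilon$. Near the diagonal, $k$ is comparable to $\operatorname{dist}(z,z')^{-N-2s}$, which is not integrable in dimension $N$.

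**Lemma 1.** *There is $\gamma\in(0,\infty)$ such that, whenever the transform $v$ of $u$ lies in $L^2(X)$,*
$$
\mathcal E(u,u)=Q(v,v)+\gamma\int_Xv^2\,dz\qquad\text{in }[0,\infty]. \tag{3}
$$

*Proof.* For $x=e^{-t}\theta$ and $y=e^{-t'}\theta'$ we have $|x-y|^{-2b}=e^{b(t+t')}k$ and $dx\,dy=e^{-N(t+t')}dz\,dz'$. Hence
$$
\frac{(u(x)-u(y))^2}{|x-y|^{N+2s}}\,dx\,dy=\Big[(v-v')^2+(e^{a(t-t')}-1)v^2+(e^{a(t'-t)}-1)v'^2\Big]k\,dz\,dz'.
$$
Integrate over $|t-t'|>\varepsilon$. The last two terms are absolutely integrable because $a<b$. Since $k$ is even in $t-t'$, together they contribute $\gamma_\varepsilon\int v^2$, where
$$
\gamma_\varepsilon=2\int_{\{|t-t'|>\varepsilon\}}\big(\cosh(a(t-t'))-1\big)\,k\,dz'>0
$$
does not depend on $z$. Monotone convergence as $\varepsilon\downarrow0$ gives (3) with $\gamma=\sup_\varepsilon\gamma_\varepsilon$. Applying (3) to one nonzero $u\in C_c^\infty(\mathbb R^N\setminus\{0\})$ shows that $\gamma<\infty$. ∎

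Now suppose that $u$ is a positive solution as in the theorem. Replacing $u$ by $u(R\,\cdot)$ and $f$ by $R^{2s}f(R\,\cdot,\cdot)$, we may assume that $\overline\Omega$ lies in the open unit ball. Put
$$
D=\{(t,\theta):e^{-t}\theta\in\Omega\},\qquad g(z,r)=e^{-bt}f(e^{-t}\theta,e^{at}r)-\gamma r .
$$
The set $D$ is open and nonempty, lies in $\{t>0\}$, and is stable under increasing $t$. The transform $v$ of $u$ is continuous on $X$, positive in $D$, and zero elsewhere.

**Lemma 2.**

1. *$v\in L^2(X)$ and $Q(v,v)<\infty$.*
2. *On $D$, the function $g(t,\theta,r)$ is nondecreasing in $t$. It is uniformly Lipschitz in $r$ when $t$ and $r$ are bounded.*
3. *For every $\psi\in C_c(D)$ with $Q(\psi,\psi)<\infty$,*
$$
Q(v,\psi)=\int_D g(z,v)\,\psi\,dz. \tag{4}
$$

*Proof.* 1. Take $u_n\in C_c^\infty(\Omega)$ converging to $u$ in norm and almost everywhere. Their transforms lie in $L^2(X)$ because $a>0$, and they are bounded there by (3). Fatou's lemma gives $v\in L^2(X)$. Then (3) gives $Q(v,v)<\infty$.

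2. For $h\ge0$, apply (F2) at the point $e^{-t}\theta$ and the value $e^{at}r$, with $\mu=e^{ah}$. It gives $g(t+h,\theta,r)\ge g(t,\theta,r)$. The Lipschitz bound follows from (F1).

3. The function $\psi$ is the transform of some $\eta\in C_c(\Omega\setminus\{0\})$, and $\eta\in H^s(\mathbb R^N)$ by (3). The mollifications of $\eta$ converge in $H^s$ and uniformly, with supports in a fixed compact subset of $\Omega$. So (2) holds for $\eta$. Polarizing (3) and changing variables gives (4). ∎

## 3. Proof of the theorem

We show that $v$ is nondecreasing in $t$. This is impossible for a nonzero, nonnegative, continuous function in $L^2(X)$.

For $\lambda\ge0$ let
$$
m(\lambda)=\max\big\{v(t,\theta)-v(2\lambda-t,\theta):\ 0\le t\le\lambda,\ \theta\in S^{N-1}\big\}.
$$
The function $m$ is continuous because $v$ is. Also $m\ge0$ and $m(0)=0$.

> **Claim.** For every $T>0$ there is $\delta>0$ such that $m$ takes no value in $(0,\delta)$ on $[0,T]$.

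The Claim and the intermediate value theorem give $m\equiv0$. Taking $\lambda=(t_1+t_2)/2$ then gives $v(t_1,\theta)\le v(t_2,\theta)$ for $0\le t_1<t_2$. So it remains to prove the Claim.

**Step 1: choice of $\delta$.** Let $M$ be the maximum of $v$ on $\{0\le t\le2T\}$. Let $L>0$ be a Lipschitz constant of $g(z,\cdot)$ on $[0,M]$, valid for all $z\in D$ with $t\le T$.

Choose a compact set $A\subset D\cap\{t>2T\}$ of positive measure, and put
$$
V(z)=\int_Ak(z,\zeta)\,v(\zeta)\,d\zeta\qquad(0\le t\le 2T).
$$
The function $V$ is continuous, and it is strictly increasing in $t$ by (K1).

By (K2), choose $d_0\in(0,T)$ with $\kappa(d_0)>L$. By compactness there is then $\delta>0$ such that
$$
V(t_2,\theta)-V(t_1,\theta)\ge L\delta\qquad\text{for all }\theta\text{ and all }t_1,t_2\in[0,2T]\text{ with }t_2-t_1\ge d_0. \tag{5}
$$

**Step 2: the test function.** Fix $\lambda\in[0,T]$ with $m=m(\lambda)>0$. Write $\bar z=(2\lambda-t,\theta)$, and $\bar\psi(z)=\psi(\bar z)$ for any function $\psi$. By (K1), this reflection preserves $Q$. Put
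$$
H=\{t<\lambda\},\qquad w=v-\bar v,\qquad \varphi=\big(w-\tfrac m2\big)^+\mathbf 1_H,\qquad K=\{z\in H:w(z)\ge\tfrac m2\}.
$$
We have $w\le0$ for $t\le0$ and $w=0$ for $t=\lambda$. So $K$ is a compact subset of $\{0<t<\lambda\}$, and $\varphi$ is continuous, supported in $K$, and not identically zero.

On $K$ we have $v\ge w>0$, so $K\subset D$. The reflection increases $t$ on $K$, so it also maps $K$ into $D$. Since $|\varphi-\varphi'|\le|w-w'|$ on $H\times H$,
$$
Q(\varphi,\varphi)\le Q(w,w)+2\int_K\varphi^2\,\kappa(\lambda-t)\,dz<\infty .
$$
Thus $\varphi-\bar\varphi$ is admissible in (4). For $z\in K$, part 2 of Lemma 2 gives
$$
g(z,v(z))-g(\bar z,v(\bar z))\le g(z,v(z))-g(z,v(\bar z))\le Lm .
$$
Therefore
$$
Q(w,\varphi)=Q(v,\varphi-\bar\varphi)=\int_K\big[g(z,v(z))-g(\bar z,v(\bar z))\big]\varphi\,dz\le Lm\int_K\varphi\,dz. \tag{6}
$$

**Step 3: a lower bound for $Q(w,\varphi)$.** Let $k^*(z,z')=k(z,\bar z')=k(\bar z,z')$. This kernel is symmetric, and $k^*\le k$ on $H\times H$ by (K1). Reflect $X\setminus H$ onto $H$. Since $\bar w=-w$ and $\varphi=0$ outside $H$,
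$$
\begin{aligned}
Q(w,\varphi)&=\iint_{H\times H}\Big[(w-w')(\varphi-\varphi')\,k+(w+w')(\varphi+\varphi')\,k^*\Big]\,dz\,dz'\\
&=\iint_{H\times H}\Big[(w-w')(\varphi-\varphi')(k-k^*)+2(w\varphi+w'\varphi')\,k^*\Big]\,dz\,dz'.
\end{aligned}
$$
Both terms in the last line are nonnegative. For the first, this holds because $\varphi$ is a nondecreasing function of $w$ on $H$.

In the first term, keep only the pairs with $z\in K$ and $z'=\bar\zeta$, where $\zeta\in A$. Such $z'$ lie in $\{t<0\}$, so $\varphi'=0$ and $w'=-v(\zeta)$. Hence $w-w'\ge v(\zeta)$. Also $k-k^*=k(\bar z,\zeta)-k(z,\zeta)$. So the first term contributes at least
$$
\int_K\big(V(\bar z)-V(z)\big)\varphi\,dz .
$$
The second term contributes $4\int_Kw\varphi\,\kappa(\lambda-t)\,dz$, and $w\ge m/2$ on $K$. Combining these bounds with (6) gives
$$
\boxed{\ \int_K\Big[V(\bar z)-V(z)+2m\,\kappa(\lambda-t)\Big]\varphi\,dz\ \le\ Lm\int_K\varphi\,dz.\ } \tag{7}
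$$

**Step 4: conclusion.** By (7), there is a point $z=(t,\theta)\in K$ at which
$$
\big(V(\bar z)-V(z)\big)+2m\,\kappa(\lambda-t)\le Lm .
$$
Both summands are nonnegative, so each is at most $Lm$. The second gives $\kappa(\lambda-t)<L$, and hence $\lambda-t>d_0$. By (5), the first then gives $L\delta\le Lm$. Thus $m\ge\delta$. This proves the Claim and the theorem. ∎

## 4. Two remarks

### 4.1 The exterior condition

As in [FW], we read "$u=0$ in $\mathbb R^N\setminus\Omega$" pointwise away from the origin. The theorem also holds if this condition is read only as $u\in\mathcal D^{s,2}(\Omega)$.

In that case continuity still gives $v\ge0$ on $X$ and $v=0$ on $\{t\le0\}$. Only the inclusion $K\subset D$, used for (6), may fail.

To recover (6), let $v_n$ be the transforms of the functions $u_n$ in Lemma 2, and put $\varphi_n=\min(\varphi,v_n^+)$. Each $\varphi_n$ is continuous with compact support in $K\cap D$, and
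$$
Q(\varphi_n,\varphi_n)\le Q(\varphi,\varphi)+Q(v_n,v_n)\le C .
$$
So (6) holds with $\varphi_n$ in place of $\varphi$. Since $\varphi\le v$, we have $\varphi_n\to\varphi$ almost everywhere. The differences $\varphi_n-\varphi_n'$ are bounded in $L^2(k\,dz\,dz')$ and converge almost everywhere, so they converge weakly to $\varphi-\varphi'$. As $\varphi_n\le\varphi$, inequality (6) follows in the limit.

### 4.2 Hölder nonlinearities

*The theorem remains true if "Lipschitz" in (F1) is replaced by "Hölder with a fixed exponent $\alpha\in(\frac1{1+2s},1]$".*

The right side of (7) becomes $Lm^\alpha\int_K\varphi$. Let $d=\lambda-t\in(0,T]$, and let $c$ denote positive constants independent of $\lambda$ and $z$.

The derivative $\partial_tk(z,\zeta)$ is continuous and positive on the compact set $\{0\le t\le2T\}\times A$. Hence $V(\bar z)-V(z)\ge cd$.

The set $\{z':\ d<t'-t<2d,\ |\theta'-\theta|<d\}$ has measure at least $cd^N$, and $k\ge cd^{-N-2s}$ on it. Hence $\kappa(d)\ge cd^{-2s}$.

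We now balance the two terms, as in the two-scale inequality of [XY]. Considering separately $d\ge m^{1/(1+2s)}$ and $d<m^{1/(1+2s)}$ gives
$$
d+md^{-2s}\ge m^{1/(1+2s)} .
$$
So (7) yields $c\,m^{1/(1+2s)}\le Lm^\alpha$. Since $\alpha>\frac1{1+2s}$, the positive values of $m$ on $[0,T]$ are bounded away from zero. This is the Claim.
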